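\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[noend,ruled,linesnumbered]{algorithm2e}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\lev}{\operatorname{lev}}
\newcommand{\Chk}{\operatorname{Check}}
\newcommand{\Visit}{\operatorname{Visit}}
\newcommand{\Open}{\operatorname{Open}}
\newcommand{\Test}{\operatorname{Test}}
\newcommand{\Prop}{\operatorname{Propagate}}
\newcommand{\Best}{\operatorname{BestPath}}
\newcommand{\Minimal}{\operatorname{FindMinimal}}

\title{Subquadratic Generalized Poset Sorting at Every Sublinear Width}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Generalized poset sorting asks to recover a partial order on $n$ elements when only the edges of a given graph may be compared, and a comparison may answer that its two elements are incomparable. The case of total orders was recently solved optimally. For partial orders of width $k$, subquadratic algorithms are known for special graphs and for instances without incomparable edges. We give a randomized polynomial-time algorithm for every graph that is always correct and uses $O\big(n^{5/3}(k\log(2n/k))^{1/3}\big)$ comparisons, in expectation and with high probability, without knowing $k$. Together with the known $\Omega(nk)$ lower bound, this shows that the worst-case query complexity is $o(n^2)$ if and only if $k=o(n)$.
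\end{abstract}

\section{Introduction}

Classical sorting rests on two assumptions: any two elements may be compared, and one of the two is always smaller. Dropping the first assumption gives \emph{generalized sorting} \cite{HKK11}, where a graph lists the permitted comparisons. Dropping the second gives \emph{poset sorting} \cite{FT88,DKMRV11}, whose difficulty is governed by the width of the order. The query complexity of each of these problems is now known up to a constant factor \cite{DKMRV11,BF26b,DM26}.

Much less is known when both assumptions are dropped. Jiang, Wang, Zhang and Zhang \cite{JWZZ} introduced this setting and gave algorithms for complete bipartite graphs, for random graphs, and for graphs in which every edge joins comparable elements. They named $\widetilde O(nk)$ queries on all graphs as the ideal goal, and noted that not even a subquadratic algorithm was available. The obstacle they identified is that an essential edge can be hidden among many edges with incomparable endpoints. In this work, we determine the widths for which a subquadratic number of queries suffices on all graphs.

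\subsection{Problem definition}

We are given a simple undirected graph $G=(V,E)$ on $n\ge 2$ vertices, and $N(u)$ denotes the set of neighbors of $u$. The set $V$ carries an unknown strict partial order $\prec$, fixed in advance. A \emph{query} to an edge $\{u,v\}$ returns one of three outcomes: $u\prec v$, $v\prec u$, or incomparable. The objective is to output $\prec$ after as few queries as possible. Answers are stored, so no algorithm makes more than $|E|$ queries. We write $\log$ for the logarithm in base $2$.

\paragraph{Arcs and paths}
Let $\{u,v\}\in E$. The ordered pair $(u,v)$ is an \emph{arc} if $u\prec v$, and a \emph{false pair} otherwise. A \emph{path} is a nonempty sequence of vertices in which each vertex has an arc to the next. We make the standard promise that the edges determine the order: if $u\prec v$ and no element lies strictly between them, then $\{u,v\}\in E$. Equivalently, for $u\ne v$,
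\begin{equation}\label{eq:promise}
u\prec v \quad\Longleftrightarrow\quad \text{there is a path from $u$ to $v$.}
\end{equation}
It is therefore enough to deduce the outcome of every edge.

\paragraph{Width}
The \emph{width} is the largest size of a set of pairwise incomparable elements. Until Section~\ref{sec:ext}, we assume that an integer upper bound $k\le n$ on the width is known, and we put
\[
L=\log(2n/k)\ge 1.
\]
By Dilworth's theorem \cite{Dil50}, an order of width at most $k$ is a union of at most $k$ chains. By \eqref{eq:promise}, each chain is contained in a path. Hence there are paths $\pi_1,\dots,\pi_k$, not necessarily disjoint, that cover $V$. We fix them for the analysis. The algorithms do not know them.

\subsection{Our results}

We first consider, in Section~\ref{sec:cand}, an easier problem in which the algorithm receives a set of \emph{candidates} containing all the arcs and $w$ false pairs. We show that a longest path can be found with $2n$ queries, in addition to queries that each eliminate a false candidate. This gives a deterministic algorithm with $O(nkL^2+w)$ queries (Theorem~\ref{thm:cand}).

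In Section~\ref{sec:main}, we show how to build the candidates while sorting. Our main result, Theorem~\ref{thm:main}, is a polynomial-time algorithm for every graph that never errs and uses
\[
O\big(n^{5/3}(k\log(2n/k))^{1/3}\big)
\]
queries, in expectation and with high probability. Each vertex stores a set of elements known not to lie above it, and passes this set along its arcs. A vertex whose set rules out all but a few of its false pairs contributes its remaining pairs as candidates. Any other vertex is expensive to process, but processing it enlarges its set substantially, and this can happen only a few times along each $\pi_i$. The analysis needs only the \emph{sizes} of these sets to grow along paths. A vertex can therefore copy the set of a single predecessor, without learning the order among its ancestors. This keeps the cost of each iteration free of any factor $k$.

Section~\ref{sec:lb} combines this bound with the $\Omega(nk)$ lower bound to obtain the threshold: $o(n^2)$ queries suffice on all graphs exactly when $k=o(n)$ (Corollary~\ref{cor:threshold}). Section~\ref{sec:ext} removes the need to know $k$. Table~\ref{tab} compares our bound with earlier ones. We do not reach the goal of $\widetilde O(nk)$ queries, which remains open. Our upper bound exceeds $nk$ by a factor of order $(n/k)^{2/3}L^{1/3}$.

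\begin{table}[h]
\centering
\begin{tabular}{|l|c|c|c|c|}
\hline
\textbf{Query graph} & \textbf{Width} & \textbf{Incomparable edges} & \textbf{Queries} & \textbf{Reference}\\ \hline
Complete & $k$ & yes & $O(n(k+\log n))$ & \cite{DKMRV11}\\ \hline
Complete bipartite & $k$ & yes & $\widetilde O(nk)$ & \cite{JWZZ}\\ \hline
Random & $k$ & yes & $\widetilde O(nk^2)$ & \cite{JWZZ}\\ \hline
Arbitrary & $1$ & no & $O(n\log n)$ & \cite{BF26b,DM26}\\ \hline
Arbitrary & $k$ & no & $\widetilde O(nk+n^{3/2})$ & \cite{JWZZ}\\ \hline
Arbitrary & $k$ & yes & $O(n^2)$ & all edges\\ \hline
Arbitrary & $k$ & yes & $O(n^{5/3}(kL)^{1/3})$ & Theorem~\ref{thm:main}\\ \hline
\end{tabular}
\caption{Upper bounds on the number of queries, where $L=\log(2n/k)$.}\label{tab}
\end{table}

\subsection{Related work}

\paragraph{Generalized sorting}
For total orders, Huang, Kannan and Khanna \cite{HKK11} gave the first subquadratic algorithm, with $\widetilde O(n^{3/2})$ queries. They use sampling to decide when a vertex has become cheap to process, and we do the same with a different measure of cost. Kuszmaul and Narayanan \cite{KN21} obtained $\widetilde O(\sqrt{n|E|})$ queries. In 2026, Behnezhad and Ferrante \cite{BF26a} reached $\widetilde O(n^{4/3})$, and Khanna, Putterman and Song \cite{KPS26} reached $O(n\log^4 n)$, a bound that Mumey \cite{Mum26} achieved in polynomial time. The optimal $O(n\log n)$ is due to Daliri and Mackey \cite{DM26} and, in polynomial time, to Behnezhad and Ferrante \cite{BF26b}.

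\paragraph{Sorting with predictions}
The optimal algorithms first predict the direction of each edge. They then call the repair procedure of Lu, Ren, Sun and Zhang \cite{LRSZ21}, which sorts with $O(n\log n+w)$ queries when $w$ predictions are wrong. That procedure relies on the fact that an arc missing from the prediction appears there in reverse, where it can be refuted. This fails when the arc is predicted to be incomparable. We retain from \cite{LRSZ21} the idea of charging a query to the wrong prediction that it exposes.

\paragraph{Poset sorting}
Faigle and Tur\'an \cite{FT88} introduced poset sorting on the complete graph, and Daskalakis, Karp, Mossel, Riesenfeld and Verbin \cite{DKMRV11} gave an optimal algorithm. The closest work to ours is \cite{JWZZ}. Binary search along known chains (Lemma~\ref{lem:chain}) is a standard tool of these papers. Covering a digraph greedily by paths with many uncovered vertices is also standard when the arcs are known \cite{FRS03,MTK19}.

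\paragraph{Counting newly covered neighbors}
If each selected vertex covers many new neighbors, then only a few vertices can be selected. This principle goes back at least to Kleitman and Winston \cite{KW82}, and it is used for total orders in \cite{Mum26,BF26b,DM26}. We apply it separately along each of $k$ unknown paths.

\section{Sorting with candidate arcs}\label{sec:cand}

A vertex is \emph{resolved} once the algorithm has determined the outcomes of all its incident edges. Our algorithms maintain a set $U$, initially $V$, such that every vertex outside $U$ is resolved. They stop when $U$ is empty.

\subsection{Resolving a chain}

Resolving one vertex can take $n-1$ queries. A whole chain costs only a logarithmic factor more.

\begin{lemma}\label{lem:chain}
Let $X$ be a chain whose order is known. All the vertices of $X$ can be resolved with at most $2n\lceil\log(|X|+1)\rceil$ queries.
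\end{lemma}

\begin{proof}
Fix $v\in V$ and list $N(v)\cap X$ in increasing order. By transitivity, the elements below $v$ form a prefix of the list and those above $v$ form a suffix. The others are incomparable with $v$. Each of the two boundaries has at most $|X|+1$ possible positions and is found by binary search.
\end{proof}

\subsection{Finding a long path}

Let $A$ be a set of ordered pairs of adjacent vertices, called \emph{candidates}. It may contain false pairs and directed cycles. A \emph{path in $A$} is a path all of whose arcs belong to $A$. In particular, it uses no false pair.

For $(v,u)\in A$, the operation $\Chk(v,u)$ queries the edge $\{v,u\}$. It \emph{succeeds} if $v\prec u$. Otherwise it \emph{fails} and deletes $(v,u)$ from $A$. Arcs are never deleted.

The procedure $\Best(A,U)$ starts with all vertices unmarked, and calls Algorithm~\ref{alg:visit} on an unvisited vertex as long as one exists. It then returns the path that ends at a vertex maximizing $h$ and is obtained by following parent pointers.

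\begin{algorithm}[h]
\caption{$\Visit(u)$}\label{alg:visit}
Mark $u$ as visited\;
\ForEach{$v$ with $(v,u)\in A$}{
  \If{$v$ is not visited and $\Chk(v,u)$ succeeds}{$\Visit(v)$\;}
}
Set $h(u)\gets 1$ if $u\in U$, and $h(u)\gets 0$ otherwise\;
\ForEach{finished $v$ with $(v,u)\in A$, in nonincreasing order of $h(v)$}{
  \If{$\Chk(v,u)$ succeeds}{Make $v$ the parent of $u$, add $h(v)$ to $h(u)$, and exit the loop\;}
}
Mark $u$ as finished\;
\end{algorithm}

In the first loop, the check is made only when $v$ is not visited.

\begin{lemma}\label{lem:path}
$\Best(A,U)$ returns a path in $A$ containing the largest possible number of vertices of $U$. It makes at most $2n$ successful checks, and all its other queries are failed checks.
\end{lemma}

\begin{proof}
The vertices that are visited but not finished are those on the recursion stack. A recursive call follows a successful check. Hence, while $u$ is on top of the stack, every other vertex on the stack is above $u$ in the order $\prec$.

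Let $(v,u)\in A$ be an arc. When the first loop of $\Visit(u)$ ends, $v$ has been visited. It is not on the stack, because $v\prec u$, so it is finished. The second loop therefore selects a vertex maximizing $h(v)$ among all arcs $(v,u)\in A$, if there is such an arc. By induction on the finishing order, $h(u)$ is the largest number of vertices of $U$ on a path in $A$ ending at $u$, and the parent pointers give such a path.

Each successful check in the first loop visits a new vertex. The second loop has at most one successful check for each $u$. This gives at most $2n$ in total.
\end{proof}

\subsection{Candidates that contain every arc}

The two lemmas already give a nearly optimal algorithm when no arc is missing from $A$.

\begin{theorem}\label{thm:cand}
Given a set $A$ consisting of all the arcs and $w$ false pairs, the order can be recovered deterministically with $O(nkL^2+w)$ queries.
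\end{theorem}

\begin{proof}
While $U\neq\emptyset$, let $X$ be the set of vertices of $U$ on $\Best(A,U)$, resolve $X$ by Lemma~\ref{lem:chain}, and remove it from $U$. The paths $\pi_1,\dots,\pi_k$ are paths in $A$ and cover $U$, so $|X|\ge |U|/k$. After $\lceil k\ln(n/k)\rceil$ iterations we have $|U|\le k$. The number $T$ of iterations is thus at most $T_0=\lceil k\ln(n/k)\rceil+k=O(kL)$.

There are at most $w$ failed checks and $2nT$ successful ones. The sizes $x_1,\dots,x_T$ of the sets $X$ sum to $n$. The logarithm is concave, the function $t\mapsto t\log(1+n/t)$ is increasing, and $T_0\ge k$. Therefore
\[
\sum_{t=1}^T\lceil\log(x_t+1)\rceil\le T+T\log(1+n/T)\le T_0\big(1+\log(1+n/T_0)\big)\le T_0(1+L).
\]
Resolving the sets costs at most $2n$ times this quantity.
\end{proof}

\subsection{Limitations}

Theorem~\ref{thm:cand} tolerates false candidates, but its analysis does not tolerate missing arcs, and these cannot be found by sampling alone. Consider a balanced complete bipartite graph in which one random edge is an arc and all other edges are incomparable. Any set of $o(n^2)$ candidates computed with $o(n^2)$ queries misses that arc with probability $1-o(1)$. This example has width $n-1$, so the construction of the candidates must itself use the bound on the width. The algorithm of the next section does not try to find all the candidates in advance. It only ensures that they contain a growing prefix of each $\pi_i$.

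\section{Arbitrary query graphs}\label{sec:main}

The algorithm has three integer parameters:
\begin{equation}\label{eq:param}
g=\Big\lceil\Big(\frac{n}{kL}\Big)^{1/3}\Big\rceil,\qquad r=g\lceil L\rceil,\qquad s=\lceil 15\,g\ln n\rceil .
\end{equation}
Here $g$ is the factor that we save over $n^2$, $r$ is the length at which a chain is worth resolving, and $s$ is a sample size. Note that $1\le g\le\lceil n/k\rceil\le n$.

\subsection{Exclusion sets}

Every vertex $u$ stores an \emph{exclusion set} $C(u)\subseteq V$, initially empty. We will maintain the invariant
\begin{equation}\label{eq:inv}
u\not\prec v\qquad\text{for all } v\in C(u).
\end{equation}
Define the \emph{level} of $u$, and the set of its false pairs that are not yet excluded, by
\[
\lev(u)=\Big\lfloor \frac{g\,|C(u)|}{n}\Big\rfloor\in\{0,\dots,g\},
\qquad
F(u)=\{v\in N(u)\setminus C(u): u\not\prec v\}.
\]
The set $F(u)$ is unknown in general, but membership in it can be decided with at most one query. It changes only when $C(u)$ does.

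Each vertex is either \emph{blocked} or \emph{open}. Initially, all vertices are blocked and the set $A$ of candidates is empty. An open vertex stays open. We use three operations.

\begin{itemize}
\item $\Open(u)$, for a blocked vertex $u$. Declare $u$ open, and add to $A$ the pairs $(u,v)$ with $v\in N(u)\setminus C(u)$. This makes no query and adds exactly $|F(u)|$ false pairs.

\item $\Test(u)$, for a blocked vertex $u$. Draw $s$ vertices independently and uniformly from $V$, using fresh randomness, and count the draws that lie in $F(u)$. If the count is at most $2s/g$, call $\Open(u)$.

\item $\Prop()$. While some $(u,v)\in A$ has $\lev(u)>\lev(v)$, call $\Chk(u,v)$. If the check succeeds, replace $C(v)$ by a copy of $C(u)$, and then call $\Test(v)$ if $v$ is blocked.
\end{itemize}

The old set $C(v)$ is discarded in $\Prop$. Thus a vertex may forget some exclusions, but its level increases. Every step of $\Prop$ either raises a level or deletes a candidate, and each pair is added to $A$ at most once, so the operation terminates.

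\subsection{Finding a minimal element of $U$}

When no long path is available, we resolve a single vertex that is minimal in $U$. A path between two vertices of $U$ may leave $U$, and the search must account for this. Call a path a \emph{bypass} if it has at least one inner vertex and none of its inner vertices belongs to $U$. Every edge of a bypass has a resolved endpoint, so bypasses can be found without queries.

\begin{algorithm}[h]
\caption{$\Minimal(U)$}\label{alg:min}
Choose any $u\in U$, and set $W\gets U\setminus\{u\}$\;
\While{some $v\in W$ is adjacent to $u$ or has a bypass to $u$}{
  Remove $v$ from $W$\;
  \If{$v\prec u$}{$u\gets v$\;}
}
\Return $u$\;
\end{algorithm}

\begin{lemma}\label{lem:min}
If $U\ne\emptyset$ and every vertex outside $U$ is resolved, then Algorithm~\ref{alg:min} returns a $\prec$-minimal element of $U$ with fewer than $n$ queries.
\end{lemma}

\begin{proof}
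The condition $v\prec u$ holds if $v$ has a bypass to $u$, and otherwise it is decided by one query. Each step shrinks $W$, which gives the query bound.

We claim that $W$ always contains every vertex of $U$ below the current $u$. This holds initially, and it is preserved when a vertex $v\not\prec u$ is removed. If $v\prec u$, then every vertex of $U$ below $v$ is also below $u$ and differs from $v$, so it stays in $W$.

Suppose that the returned vertex $u$ is not minimal in $U$. Let $v$ be maximal among the vertices of $U$ below $u$. By \eqref{eq:promise} there is a path from $v$ to $u$, and by maximality it has no inner vertex in $U$. It is therefore a single arc or a bypass. Since $v\in W$, the loop could not have stopped.
\end{proof}

\subsection{The sorting algorithm}

Each iteration of Algorithm~\ref{alg:main} resolves either a chain of $r$ vertices or one minimal vertex of $U$. We call the iteration \emph{long} in the first case and \emph{short} in the second. Line~\ref{line:grow} needs no query, because $F(u)$ is known once $u$ is resolved.

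\begin{algorithm}[h]
\caption{Generalized poset sorting}\label{alg:main}
$U\gets V$, \ $A\gets\emptyset$\;
\ForEach{$u\in V$}{Declare $u$ blocked, set $C(u)\gets\emptyset$, and call $\Test(u)$\;}
\While{$U\ne\emptyset$}{
  $\pi\gets\Best(A,U)$\;
  \eIf{$\pi$ contains at least $r$ vertices of $U$}{
    $X\gets$ any $r$ of these vertices\;
  }{
    $X\gets\{\Minimal(U)\}$\;
  }
  Resolve $X$ by Lemma~\ref{lem:chain}, and set $U\gets U\setminus X$\;
  \ForEach{blocked $u\in X$}{
    $C(u)\gets C(u)\cup F(u)$, then $\Open(u)$\;\label{line:grow}
  }
  $\Prop()$\;
}
\Return the transitive closure of the arcs\;
\end{algorithm}

\begin{theorem}\label{thm:main}
On every query graph, Algorithm~\ref{alg:main} runs in polynomial time and always returns the correct order. If the width is at most $k$, it uses
\[
O\big(n^{5/3}(k\log(2n/k))^{1/3}\big)
\]
queries with probability at least $1-n^{-2}$, and also in expectation.
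\end{theorem}

\subsection{Proof of Theorem~\ref{thm:main}}

There are at most $n/r$ long iterations, so the main task is to count the short ones. We begin with the properties that hold for all random choices.

\begin{lemma}\label{lem:inv}
Throughout the execution, \eqref{eq:inv} holds and no level decreases. Moreover, at the start of every iteration:
\begin{enumerate}[label=(\roman*)]
\item every blocked vertex belongs to $U$;
\item if $(u,v)$ is an arc and $u$ is open, then $(u,v)\in A$ and $\lev(u)\le\lev(v)$.
\end{enumerate}
\end{lemma}

\begin{proof}
An exclusion set changes in two ways. Line~\ref{line:grow} enlarges $C(u)$ by elements that are not above $u$. The operation $\Prop$ replaces $C(v)$ by $C(u)$, where $u\prec v$ and $\lev(u)>\lev(v)$. In that case, an element above $v$ is also above $u$, so it does not belong to $C(u)$. Both changes preserve \eqref{eq:inv}, and neither lowers a level.

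Property (i) holds because line~\ref{line:grow} opens every blocked vertex that leaves $U$. For (ii), invariant \eqref{eq:inv} gives $v\notin C(u)$ at the moment when $u$ was opened. The arc $(u,v)$ was therefore added to $A$, and arcs are never deleted. All levels are zero before the first iteration. Every later iteration directly follows $\Prop$, whose stopping condition gives $\lev(u)\le\lev(v)$.
\end{proof}

Call an execution of $\Test(u)$ \emph{wrong} if it leaves $u$ blocked while $|F(u)|\le n/g$, or opens $u$ while $|F(u)|\ge 4n/g$. Let $\mathcal E$ be the event that no test is wrong.

\begin{lemma}\label{lem:test}
There are at most $n(g+1)$ tests, and $\Pr(\mathcal E)\ge 1-n^{-2}$.
\end{lemma}

\begin{proof}
A vertex is tested once initially, and afterwards only when its level increases. This gives the first claim.

Condition on the history before a test of $u$. Then $F(u)$ is fixed, and the count $Z$ is binomial with mean $\mu=s|F(u)|/n$. If $|F(u)|\le n/g$, then $\mu\le s/g$, and the Chernoff bound gives $\Pr(Z>2s/g)\le e^{-s/(3g)}$. If $|F(u)|\ge 4n/g$, then $\mu\ge 4s/g$, and
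\[
\Pr(Z\le 2s/g)\le\Pr(Z\le\mu/2)\le e^{-\mu/8}\le e^{-s/(2g)}.
\]
By the choice of $s$, each test is wrong with conditional probability at most $n^{-5}$. A union bound over at most $n(g+1)\le n^3$ tests completes the proof.
\end{proof}

At the start of an iteration, the \emph{front} of $\pi_i$ is its first blocked vertex. If all its vertices are open, the front is the symbol $\infty$. Since open vertices stay open, the front only moves forward. An \emph{epoch} of $\pi_i$ is a maximal sequence of consecutive iterations that start with the same front.

\begin{lemma}\label{lem:epoch}
On the event $\mathcal E$, each path $\pi_i$ has at most $g+2$ epochs.
\end{lemma}

\begin{proof}
We first show that if a vertex $u$ is opened during an iteration, then its level increases during that iteration. If $u$ is opened by a test in $\Prop$, its level was raised just before that test. Otherwise, $u$ is opened in line~\ref{line:grow}. Every earlier change of $C(u)$ was followed by a test, so $C(u)$ has not changed since the last test of $u$. That test left $u$ blocked and was not wrong, so $|F(u)|>n/g$. Since $F(u)$ and $C(u)$ are disjoint, line~\ref{line:grow} increases $|C(u)|$ by more than $n/g$, and hence increases $\lev(u)$ by at least one.

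Let $f_t$ be the front of $\pi_i$ at the start of iteration $t$, and let $\lev_t$ denote the levels at that time. Suppose that $f_{t+1}\ne\infty$. If $f_{t+1}=f_t$, then $\lev_{t+1}(f_{t+1})\ge\lev_t(f_t)$, since levels do not decrease. If $f_{t+1}\neq f_t$, then $f_t$ was opened during iteration $t$. At the start of iteration $t+1$, all the vertices of $\pi_i$ before $f_{t+1}$ are open. Applying Lemma~\ref{lem:inv}(ii) to the arcs of $\pi_i$ between $f_t$ and $f_{t+1}$ gives
\[
\lev_{t+1}(f_{t+1})\ \ge\ \lev_{t+1}(f_t)\ \ge\ \lev_t(f_t)+1 .
\]
Thus the level of the front never decreases, and it increases whenever the front moves to another vertex. Levels lie in $\{0,\dots,g\}$, so at most $g+1$ vertices serve as the front. The front $\infty$ accounts for at most one more epoch.
\end{proof}

\begin{lemma}\label{lem:short}
On the event $\mathcal E$, there are at most $k(g+2)(r-1)$ short iterations.
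\end{lemma}

\begin{proof}
Charge each short iteration to one path $\pi_i$ containing the vertex that it resolves. By Lemma~\ref{lem:epoch}, it suffices to show that $\pi_i$ receives at most $r-1$ charges in each of its epochs.

Fix an epoch of $\pi_i$. Let $\sigma$ be the prefix of $\pi_i$ up to and including the front, or the whole of $\pi_i$ if the front is $\infty$. Every vertex of $\sigma$, except possibly the last, is open throughout the epoch. By Lemma~\ref{lem:inv}(ii), $\sigma$ is a path in $A$. At the first short iteration of the epoch, Lemma~\ref{lem:path} therefore implies that $\sigma$ contains at most $r-1$ vertices of $U$.

Now consider a short iteration of this epoch that is charged to $\pi_i$, and let $b$ be the vertex it resolves. By Lemma~\ref{lem:min}, $b$ is minimal in $U$. If the front is a vertex, it belongs to $U$ by Lemma~\ref{lem:inv}(i), so $b$ cannot come after it on $\pi_i$. In all cases $b$ lies on $\sigma$. Each charge thus removes a vertex of $\sigma$ from $U$, and $U$ never grows.
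\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
In every iteration, $X$ is a nonempty chain of known order, so Lemma~\ref{lem:chain} resolves it correctly. After at most $n$ iterations the outcome of every edge is known, and the output is correct by \eqref{eq:promise}. This argument depends neither on the random choices nor on $k$ being a valid bound on the width. Over the whole run, $\Prop$ makes at most $ng+2|E|$ steps, and all the subroutines take polynomial time.

Assume that $\mathcal E$ holds. Every query belongs to one of the following five groups.
\begin{enumerate}[label=(\alph*)]
\item \emph{Tests.} These use at most $n(g+1)s$ queries, by Lemma~\ref{lem:test}.
\item \emph{Failed checks}, in $\Best$ or in $\Prop$. Each deletes a false pair from $A$. A vertex opened by a test adds fewer than $4n/g$ false pairs, and a vertex opened in line~\ref{line:grow} adds none. The total is at most $4n^2/g$.
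\item \emph{Successful checks in $\Prop$.} Each raises a level, so there are at most $ng$.
\item \emph{The remaining queries of long iterations.} By Lemmas~\ref{lem:path} and~\ref{lem:chain}, each of the at most $n/r$ long iterations uses at most $2n+2n\lceil\log(r+1)\rceil$ of them.
\item \emph{The remaining queries of short iterations.} By Lemmas~\ref{lem:path}, \ref{lem:min} and~\ref{lem:chain}, each short iteration uses at most $2n+n+2n$ of them. By Lemma~\ref{lem:short}, the total is at most $5nk(g+2)r$.
\end{enumerate}
Altogether, the number of queries is
\begin{equation}\label{eq:total}
O\Big(ng^2\log n+\frac{n^2}{g}+\frac{n^2\log(r+1)}{r}+nkgr\Big).
\end{equation}

It remains to substitute \eqref{eq:param}. The function $x\mapsto x\log(2n/x)$ is concave on $[1,n]$ and is at least $\log(2n)$ at both endpoints, so $kL\ge\log(2n)$. As $r\le 2gL$, the first and last terms of \eqref{eq:total} are $O(nkLg^2)$. Since $g\le\lceil n/k\rceil\le 2^L$, we have $\log(r+1)=O(L)$, so the third term is $O(n^2/g)$. Finally, $kL\le 2n$ implies $g=\Theta\big((n/(kL))^{1/3}\big)$. Hence \eqref{eq:total} is
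\[
O\Big(\frac{n^2}{g}+nkLg^2\Big)=O\big(n^{5/3}(kL)^{1/3}\big).
\]
The complement of $\mathcal E$ has probability at most $n^{-2}$, and no run makes more than $n^2$ queries. The same bound therefore holds in expectation.
\end{proof}

\section{Lower bound}\label{sec:lb}

An $\Omega(nk)$ lower bound is already known for the complete graph \cite{DKMRV11}. For completeness, we include a short argument that covers randomized algorithms and the whole range of $k$.

\begin{lemma}\label{lem:lb}
Let $n\ge4$ and $2\le k\le n$, and let $G$ be complete. Any algorithm that recovers every order of width at most $k$ with probability at least $2/3$ makes $\Omega(nk)$ queries in expectation on some such order.
\end{lemma}

\begin{proof}
Let $k'=\min(k,\lfloor n/2\rfloor)$. Split $V$ into consecutive layers of size $k'$, the last of which may be smaller. In the order $P$, let $u\prec v$ whenever $u$ is in an earlier layer than $v$. There are $k'(n-k')=\Omega(nk)$ edges joining consecutive layers.

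For such an edge $e$, let $P_e$ be obtained from $P$ by making the endpoints of $e$ incomparable. No element lies between these endpoints, so $P_e$ is a partial order. Each of its antichains is contained in a layer or equals $e$. Thus both $P$ and $P_e$ have width at most $k$.

With the same random choices, the executions on $P$ and $P_e$ coincide unless $e$ is queried. The output is $P$ with probability at least $2/3$ on the first input and at most $1/3$ on the second. On input $P$, the edge $e$ is therefore queried with probability at least $1/3$. Summing over $e$ proves the lemma.
\end{proof}

Let $Q(n,k)$ be the optimal expected number of queries, in the worst case over all $n$-vertex graphs and all orders of width at most $k$ that satisfy \eqref{eq:promise}. The next statement holds whether algorithms must always be correct or may err with probability $1/3$.

\begin{corollary}\label{cor:threshold}
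There are absolute constants $c,c'>0$ such that, for all $n\ge4$ and $1\le k\le n$, writing $\varepsilon=k/n$,
\[
c\,\varepsilon\ \le\ \frac{Q(n,k)}{n^2}\ \le\ c'\big(\varepsilon\log(2/\varepsilon)\big)^{1/3}.
\]
In particular, $Q(n,k)=o(n^2)$ if and only if $k=o(n)$, and $Q(n,k)\le n^{2-\Omega(1)}$ if and only if $k\le n^{1-\Omega(1)}$.
\end{corollary}

\begin{proof}
The upper bound is Theorem~\ref{thm:main}. The lower bound is Lemma~\ref{lem:lb} for $k\ge2$, and follows from the classical sorting lower bound for $k=1$.
\end{proof}

\section{Extensions}\label{sec:ext}

\subsection{Unknown width}

The correctness of Algorithm~\ref{alg:main} does not depend on its parameter $k$, so the width can be guessed.

\begin{corollary}
The guarantees of Theorem~\ref{thm:main} can be achieved, with $k$ equal to the true width, by an algorithm that is given no bound on the width.
\end{corollary}

\begin{proof}
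Let $B(x)=c_0n^{5/3}(x\log(2n/x))^{1/3}$ be the high-probability bound of Theorem~\ref{thm:main} for parameter $x$. Run Algorithm~\ref{alg:main} with the guesses $x=1,2,4,\dots$, the last guess being capped at $n$. Abort a run if it is about to exceed $B(x)$ queries, and return the output of the first run that completes. If none completes, query all the edges. The output is always correct.

The first guess $x\ge k$ satisfies $x\le 2k$, so $B(x)=O(B(k))$. The run with this guess completes with probability at least $1-n^{-2}$. Each earlier guess has the form $k2^{-y}$, where the values $y>0$ are spaced one apart. Since $L\ge1$,
\[
B(k2^{-y})=c_0n^{5/3}\big(k2^{-y}(L+y)\big)^{1/3}\le B(k)\big(2^{-y}(1+y)\big)^{1/3}.
\]
These budgets sum to $O(B(k))$, which proves the high-probability bound. The remaining event contributes at most $n^{-2}|E|\le1$ to the expectation.
\end{proof}

\subsection{Graphs that do not determine the order}

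Without the promise \eqref{eq:promise}, define $u\prec_G v$, for $u\neq v$, to mean that there is a path from $u$ to $v$. The orders $\prec$ and $\prec_G$ give the same answer on every edge, and $\prec_G$ satisfies \eqref{eq:promise}. Therefore, for any partial order and any graph, our algorithm determines the outcomes of all the edges within the bound of Theorem~\ref{thm:main}, where $k$ is now the width of $\prec_G$.

\begin{thebibliography}{99}

\bibitem{BF26a}
S.~Behnezhad and S.~Ferrante. Generalized sorting via four-cycles. arXiv:2611.06745, 2026.

\bibitem{BF26b}
S.~Behnezhad and S.~Ferrante. Optimal generalized sorting in polynomial time. arXiv:2612.27929, 2026.

\bibitem{DM26}
M.~Daliri and L.~Mackey. Optimal generalized sorting. arXiv:2612.06291, 2026.

\bibitem{DKMRV11}
C.~Daskalakis, R.~M. Karp, E.~Mossel, S.~Riesenfeld, and E.~Verbin. Sorting and selection in posets. \emph{SIAM Journal on Computing}, 40(3), 2011.

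\bibitem{Dil50}
R.~P. Dilworth. A decomposition theorem for partially ordered sets. \emph{Annals of Mathematics}, 51(1), 1950.

\bibitem{FT88}
U.~Faigle and Gy.~Tur\'an. Sorting and recognition problems for ordered sets. \emph{SIAM Journal on Computing}, 17(1), 1988.

\bibitem{FRS03}
S.~Felsner, V.~Raghavan, and J.~Spinrad. Recognition algorithms for orders of small width and graphs of small Dilworth number. \emph{Order}, 20(4), 2003.

\bibitem{HKK11}
Z.~Huang, S.~Kannan, and S.~Khanna. Algorithms for the generalized sorting problem. In \emph{FOCS}, 2011.

\bibitem{JWZZ}
S.~H.-C. Jiang, W.~Wang, Y.~Zhang, and Y.~Zhang. Algorithms for the generalized poset sorting problem. In \emph{ICALP}, 2024. arXiv:2304.01623.

\bibitem{KPS26}
Khanna, Putterman, and Song. Preprint on generalized sorting, 2026. Cited as described in \cite{BF26b,DM26}.

\bibitem{KW82}
D.~J. Kleitman and K.~J. Winston. On the number of graphs without 4-cycles. \emph{Discrete Mathematics}, 41(2), 1982.

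\bibitem{KN21}
W.~Kuszmaul and S.~Narayanan. Stochastic and worst-case generalized sorting revisited. In \emph{FOCS}, 2021. arXiv:2111.07222.

\bibitem{LRSZ21}
P.~Lu, X.~Ren, E.~Sun, and Y.~Zhang. Generalized sorting with predictions. In \emph{SOSA}, 2021.

\bibitem{MTK19}
V.~M\"akinen, A.~I. Tomescu, A.~Kuosmanen, T.~Paavilainen, T.~Gagie, and R.~Chikhi. Sparse dynamic programming on DAGs with small width. \emph{ACM Transactions on Algorithms}, 15(2), 2019.

\bibitem{Mum26}
Mumey. Preprint on generalized sorting, 2026. Cited as described in \cite{DM26}.

\end{thebibliography}

\end{document}
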